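\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\St}{\operatorname{St}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A $5/2$-approximation algorithm for\\ the expanding search problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the expanding search problem, a searcher grows a tree from the root of an edge-weighted graph and wants to minimize the expected time until it reaches a randomly placed target. Hermans, Leus, and Matuschke gave an $8$-approximation algorithm, and the best guarantee stated in the literature since then is $2\mathrm{e}+\eps\approx5.44$. We give a randomized polynomial-time $5/2$-approximation algorithm for arbitrary graphs and probabilities. It combines a prize-collecting subroutine that pays less for paths than for general trees with a way of ordering the subroutine's trees in which the target waits for little more than half of the current phase.
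\end{abstract}

\section{Introduction}
A team that clears blocked roads or digs tunnels spends nearly all of its time opening new connections. Moving through the part that is already open is practically free. The \emph{expanding search problem} \citep{AP12,AL13} asks in which order such a team should open the edges of a graph so as to reach a hidden target as early as possible on average.

\paragraph{Contribution and main findings.}
\citet{HLM19} showed that repeatedly searching a dense subtree is an $8$-approximation algorithm. \citet{GHKS23} improved the factor to $2\mathrm e+\eps$, which \citet{GHK26} report as the best known. They lose a factor $2$ in approximating $k$-minimum spanning trees ($k$-MSTs) and a factor $\mathrm e$ in concatenating them. We obtain the factor $5/2$, which is below what their analysis would give even with exact $k$-MSTs.

Our search also proceeds in geometrically growing phases, and it saves in two ways. Firstly, a phase pays $3/2$ times the length of the edges that an optimal search adds in that phase, but only once the length of the older edges. This requires a prize-collecting subroutine that charges paths once and all other edges $3/2$ times.

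Secondly, we order each phase so that a vertex waits for only about half of it. A tour achieves this by a random choice of direction, but a deep tree cannot be reversed. We cut the graph into small cells and visit them in an outward pass and a return pass, bypassing a random half of the cells on the way out.

\paragraph{Related work.}
The problem is NP-hard \citep{AP12} and APX-hard \citep{GHKS23}, and it is polynomially solvable on trees \citep{AL13}. Several of our tools come from the minimum latency problem. Randomly shifted phases and random directions are used by \citet{GK98}, the choice between two Lagrangian solutions by \citet{ALW08}, and the comparison of a tree with a path by \citet{CGRT03}. The reduction to a bounded horizon follows \citet{Sit21} and \citet{GHKS23}. Guessing constantly many vertices close to an optimal tree goes back to \citet{AK06}, and savings from contracting earlier trees appear in \citet{KMOZ05}.

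Our subroutine uses iterative randomized rounding and the harmonic potential of \citet{BGRS13}, with Euler tours in the role they have in \citet{TZ21}. Two recent papers are closest to it. \citet{LZZZ26} treat the Steiner tree problem scale by scale, sampling small groups of terminals from a linear program and attaching them to marked terminals; they have no prizes. \citet{GHJMY26} lower the Lagrangian factor for prize-collecting Steiner trees from $2$ \citep{GW95} to $2\sqrt2-1+\eps$, and the $k$-MST factor to $1.94281$, which in the analysis of \citet{GHKS23} would give about $5.28$. They fold small scales into a modified metric while preventing double counting, and our links serve the same purpose.

\paragraph{Overview.}
Section~\ref{sec:def} states the problem and the result. Section~\ref{sec:pc} develops the subroutine, Section~\ref{sec:alg} the search algorithm, and Section~\ref{sec:disc} discusses what remains open.

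\section{Problem statement}\label{sec:def}
We are given a connected graph $G=(V,E)$ with root $r$, rational lengths $\lambda_e>0$, and rational weights $p_v\ge0$ with $p_r=0$. An \emph{expanding search} $\sigma$ is a sequence of edges, each of which joins a new vertex to the tree grown from $r$ so far. If $\lambda(v,\sigma)$ is the length searched up to and including the edge that reaches $v$, the \emph{search cost} is $c(\sigma)=\sum_vp_v\lambda(v,\sigma)$. When we concatenate searches, we omit edges that close a cycle, which delays no vertex. Unreached vertices of weight zero can be appended at the end.

\begin{theorem}\label{th:main}
There is a randomized polynomial-time algorithm that, with probability at least $1-2^{-|V|}$, returns an expanding search whose cost is at most $2.496$ times the optimum.
\end{theorem}

We write $x^+=\max\{x,0\}$, and $\St(A)$ for the length of a shortest tree connecting a set $A$. Such a tree can be computed in polynomial time when $|A|$ is bounded \citep{DW71}.

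We also use the following \emph{splitting rule}. If each node and edge of a rooted tree carries a mass of at most $\mu$, then the tree splits into edge-disjoint subtrees, with every mass assigned to one subtree containing it, such that all subtrees have mass at most $3\mu$ and all but one, which contains the root, have mass at least $\mu$. Indeed, work upwards from the leaves and cut off a group of branches as soon as its mass reaches $\mu$.

\section{Prize-collecting subroutine}\label{sec:pc}
An \emph{instance} $I$ consists of a finite metric space $(X,d)$, a root $r\in X$, and prizes $\pi_v\ge0$. The root and the points with a positive prize are \emph{terminals}. The \emph{profit} of a tree containing $r$ is its total prize minus its length. We first say what our tree competes with (Section~\ref{sec:templates}). We then describe one stage of the subroutine (Section~\ref{sec:stage}), analyze it (Sections~\ref{sec:shares} and~\ref{sec:shrink}), and combine the stages (Section~\ref{sec:combine}).

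\subsection{Templates}\label{sec:templates}
A \emph{template} is a rooted tree $Q$ with a map $f$ from its nodes to $X$ that sends the root to $r$, together with the following data.
\begin{itemize}
\item Every edge is \emph{single} or \emph{double}. The single edges form a subtree containing the root.
\item Every edge $e=uu'$ has a \emph{charge} $\varphi_e$. It is at least $d(f(u),f(u'))$ if $e$ is single, and at least $\frac32d(f(u),f(u'))$ if $e$ is double.
\item Every node has a prize $q_u\ge0$, and $\sum_{u:f(u)=v}q_u\le\pi_v$ for all $v\in X$.
\end{itemize}
Its \emph{value} is $\val(Q)=q(Q)-\varphi(Q)$. Let $n(Q)$ be the number of \emph{prize nodes}, that is, non-root nodes with $q_u>0$. The \emph{branching} of $Q$ is the sum, over all non-root nodes, of $(\text{number of single child edges}-1)^+$. Thus branching zero means that the single edges form paths that start at the root.

\begin{proposition}\label{prop:pc}
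Fix $\eps>0$ and an integer $K\ge0$. Given an instance, a number $\Lambda>0$, and an integer $N$, one can compute a tree in time polynomial in the input size and $N$ such that, with probability at least $1-2^{-N}$, its profit is at least $\val(Q)-\eps\Lambda$ for every template $Q$ with $\varphi(Q)\le\Lambda$, $n(Q)\le|X|$, and branching at most $K$.
\end{proposition}

\subsection{One stage}\label{sec:stage}
Let $\eta\le1/12$ and an integer $k\ge3$ be constants. A stage has an opening \emph{fee} $B$, and we put
\[\rho=B/2,\qquad \ell=\eta\rho,\qquad \beta=\eta\ell.\]
The stage groups terminals into clusters as follows.
\begin{enumerate}
\item Mark $r$, give it the \emph{share} $\chi_r=0$, and let it form the cluster $C_0$.
\item For each non-empty set $A$ of at most $k$ unmarked terminals, let
\[\gamma(A)=\min\Big\{B+\St(A),\ \min_{w\text{ marked}}\St(A\cup\{w\})\Big\}.\]
With $v$ ranging over the unmarked terminals, solve the linear program
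\[\min\Big\{\sum_A\gamma(A)x_A+\sum_v\pi_vy_v:\ \sum_{A\ni v}x_A+y_v\ge1\text{ for all }v,\ x,y\ge0\Big\}.\]
Let $\alpha$ be an optimal dual solution, so that $0\le\alpha_v\le\pi_v$ and $\alpha(A)\le\gamma(A)$.
\item If $x\ne0$, draw a set $A$ with probability proportional to $x_A$. Mark its terminals and give them the shares $\chi_v=\alpha_v$. The set $A$ and its Steiner tree form a new cluster if the first term attains $\gamma(A)$, and otherwise join the cluster of the minimizing $w$. Return to Step~2.
\item If $x=0$, call the unmarked terminals \emph{dead} and give them the shares $\chi_v=\pi_v$.
\end{enumerate}
Give each cluster the prize $\pi'(C)=\sum_{v\in C}(\pi_v-\chi_v)\ge0$. By complementary slackness, the prize of the terminals of $C$ minus the length of its trees equals $\pi'(C)+B$ if $C\ne C_0$, and $\pi'(C)$ if $C=C_0$.

Dead terminals can still make a long connection cheaper. A \emph{link} between two points consists of a sequence $v_0,\dots,v_{t+1}$ from one to the other and non-empty sets $A_1,\dots,A_t$ of dead terminals, with $\sum_i|A_i|\le k$ and $\St(A_i\cup\{v_i\})\le\ell$. For $0\le i\le t$, its \emph{net cost} up to $v_{i+1}$ is
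\[\sum_{l=0}^id(v_l,v_{l+1})+\sum_{l=1}^i\St(A_l\cup\{v_l\})-\pi(A_1\cup\dots\cup A_i).\]
Net costs from the other end are defined symmetrically. The length of the link is $\ell$ plus the largest of all these net costs, and so it is positive. There are polynomially many links.

Let $\Gamma$ be the graph whose vertices are the points and the clusters, with three kinds of edges: ordinary edges $xy$ of length $d(x,y)$, links, and an edge of length $(d(C,x)-\rho)^+$ between every cluster $C$ and every point $x$. Here $d(C,x)$ is the distance from $x$ to the terminals of $C$. The next instance $I'$ is the shortest-path metric $d'$ of $\Gamma$, with vertices at distance zero identified and the prizes $\pi'(C)$ added up accordingly. Its root contains $C_0$, and it has at most $|X|$ points.

\begin{lemma}\label{lem:lift}
Every tree for $I'$ can be turned into a tree for $I$ with at least the same profit in polynomial time.
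\end{lemma}
\begin{proof}
Lift the tree to a tree of $\Gamma$ of no greater length that contains $C_0$ and all clusters whose prizes were collected. Prune it until all leaves are clusters. If it contains $t$ clusters besides $C_0$, then the degrees of the clusters sum to at most $2t$. Buy the trees of these clusters, and replace their incident edges by ordinary edges. The replacement costs at most $2t\rho=tB$ extra, which the clusters' surplus covers.

Process the edges in order away from $C_0$, so that the part already built is connected. For a link, walk from its new end, say $v_0$, and buy the trees for $A_1,A_2,\dots$ until some $A_{i+1}$ contains a terminal collected by an earlier link. Then join $v_{i+1}$ to that terminal at cost at most $\ell$, and stop. If this never happens, walk to the other end. In both cases $v_0$ gets connected, no prize is counted twice, and length minus prize is at most the length of the link.
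\end{proof}

\subsection{Bounding the shares}\label{sec:shares}
Fix a template $Q$. A node $u$ is marked if $f(u)$ is. It inherits the fraction $q_u/\pi_{f(u)}$ of the share and of the dual value of $f(u)$, and we write $\chi_u$ and $\alpha_u$ for these amounts (zero if $q_u=0$). Let $S=\sum_u\chi_u$. For $t\ge0$, define
\[\Phi_Q(t)=\min_F\ \big\{\varphi(F)+t\cdot(\text{number of non-root components of }F)+q(\text{nodes outside }F)\big\},\]
where $F$ ranges over the subforests of $Q$ that contain the root. This function is non-decreasing and at most $\varphi(Q)$.

\begin{lemma}\label{lem:shares}
If $Q$ has branching at most $K$, then $\E[S]\le\Phi_Q(B)+KB+3Bn(Q)/k$.
\end{lemma}
\begin{proof}
Take a forest attaining $\Phi_Q(B)$. Nodes outside it have $\chi_u\le q_u$. Partition its single edges into downward paths and attach each double subtree to one path. This cuts the forest into \emph{pieces} whose single edges form one path, possibly empty. Apart from pieces whose path starts at the root, at most $K$ additional pieces arise. The splitting rule, with mass one on each prize node, creates at most $3n(Q)/k$ more and leaves at most $k$ prize nodes assigned to each piece. It therefore suffices to show that the expected share of a piece $P$ is at most $\varphi(P)+B$, and at most $\varphi(P)$ if its path starts at the root.

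\emph{The potential.} Walk along the path of $P$ and make a depth-first excursion into each double subtree. Single edges are traversed once and double edges twice. Place each prize at the first visit of its node. Unless the walk starts at the root, prepend a step of length $B$, on an artificial edge from an artificial marked node.

A \emph{configuration} is a set of steps in which every maximal run of consecutive steps starts at a marked node. It pays $0$, $1$, or $\frac32$ times the $d$-length of an edge that it uses zero, one, or two times. It also pays the prize of each unmarked node whose position no chosen step enters. Let $\Psi$ be the least cost of a configuration. Initially $\Psi$ is at most the claimed bound, and marking nodes never increases it.

Fix an iteration and an optimal configuration. Give each chosen step a weight equal to the length of its edge divided by the number of uses of that edge. Deleting steps reduces the edge payments by at least their weight. Now scan each run forwards with a \emph{debt} that starts at zero. Each step adds its weight to the debt. An unmarked prize node $u$ then repays $\alpha^\star_u=\min\{q_u,\text{debt}\}$. For unmarked prize nodes that are not entered, put $\alpha^\star_u=q_u$.

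The debt at the end of a run is zero. Otherwise, deleting all steps after the last zero of the debt would improve the configuration, because all prizes there are repaid in full. Hence $\sum_u\alpha^\star_u$ equals the length of the used edges plus the prizes not entered. Each component of the used edges contains a marked node, possibly the artificial one, and at most $k$ prize nodes. Dual feasibility thus gives
\begin{equation}\label{eq:dual}
\sum_u\alpha_u\le\sum_u\alpha^\star_u\le\Psi,
\end{equation}
where all sums range over the unmarked prize nodes of $P$.

\emph{Marking a set $U$ of these nodes decreases $\Psi$ by at least $\alpha^\star(U)$.} This is clear for nodes that are not entered. Within a run, take the last position $i$ of a node in $U$. Let $j<i$ be the last position at which the debt after repayment is at most the debt after repayment at $i$. All prizes strictly between $j$ and $i$ are repaid in full, and the steps from $j$ to $i$ weigh at least the repayments at $j+1,\dots,i$. Deleting these steps and paying for the nodes outside $U$ that we lose therefore saves at least the repayments of $U$ at $j+1,\dots,i$. The remainder of the run starts at $i$, which is now marked. Repeat with the positions up to $j$.

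Finally, node $u$ is marked in this iteration with probability proportional to $z_u=\sum_{A\ni f(u)}x_A$. By complementary slackness, $z_u<1$ implies $\alpha_u=q_u\ge\alpha^\star_u$, and $z_u>1$ implies $\alpha_u=0\le\alpha^\star_u$. Together with~\eqref{eq:dual},
\[\sum_uz_u(\alpha^\star_u-\alpha_u)\ge\sum_u(\alpha^\star_u-\alpha_u)\ge0.\]
So the expected new shares are at most the expected decrease of $\Psi$. When $x=0$, we have $\alpha=\pi$, and~\eqref{eq:dual} shows that the remaining potential covers the shares of the dead nodes.
\end{proof}

\subsection{Shrinking the template}\label{sec:shrink}
The shares are lost to the template, but the new metric compensates by reducing its charges.

\begin{lemma}\label{lem:shrink}
For every outcome of the stage, there is a template $Q'$ for $I'$, with no larger branching, such that $D=\varphi(Q)-\varphi(Q')$ is non-negative and
\begin{enumerate}
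\item[(a)] $q(Q')=q(Q)-S$ and $n(Q')\le D/\rho$;
\item[(b)] $\Phi_Q(\beta)\le(1+12\eta)D+Bn(Q)/k$;
\item[(c)] $\Phi_Q(t)\le\Phi_{Q'}(t)+D+S$ for all $t\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q_0$ be the smallest subtree containing all marked nodes, the root included. The \emph{bush} of $u\in Q_0$ consists of $u$ and the parts of $Q$ outside $Q_0$ that hang from $u$. We obtain $Q'$ from $Q_0$, so all bush edges disappear. Let $a(u)$ be the least charge of a path from $u$ down to a marked node. Call $u$ \emph{near} if $a(u)\le\rho$, and \emph{far} otherwise.

\emph{Near nodes.} Give the parent edge $e=uu'$ of a near node the charge $(\varphi_e+a(u)-\rho)^+$. This is valid for both edge types: $f(u)$ is at $d'$-distance zero from a cluster, and $f(u')$ is at $d'$-distance at most $(d(f(u),f(u'))+a(u)-\rho)^+$ from that cluster.

The edges whose charge is now zero join the near nodes into \emph{regions}, each of which maps to one point of $I'$. Put the amounts $q_u-\chi_u$ of all marked nodes of a region on its top node, and give all other nodes prize zero. The top $u$ of a non-root region saves $\rho-a(u)$ on its parent edge and $a(u)$ on a downward path inside the region. Hence the number $t_0$ of non-root regions is at most $D/\rho$, provided that no charge increases below. This gives~(a).

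\emph{Far nodes.} Call the bush of a far node \emph{large} if its charge exceeds $\ell$ or it has more than $k$ prize nodes, and \emph{small} otherwise. There are at most $D/\ell+n(Q)/k$ large bushes.

Partition the far nodes into maximal upward paths in which the parent edges have the same type and every node but the lowest has exactly one child in $Q_0$. All leaves of $Q_0$ are marked. So at most $t_0$ far nodes have several children, and at most $t_0$ have a near child. The type changes at most once along an upward path, so there are at most $4t_0$ paths. Cut them greedily into \emph{segments} whose small bushes have at most $k$ prize nodes in total. This gives at most $4t_0+2n(Q)/k$ segments.

List the small bushes and parent edges of a segment in their natural order, and let $\phi$ be their total charge. Cut the list into an initial and a final part, and call either one \emph{kept} and the other \emph{lost}. Let $g$ be the minimum of $\varphi(\text{kept})+q(\text{lost})$ over all such choices.

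The small bushes with prize nodes define a link between the images of the segment's ends. Each of its net costs is at most $\varphi(\text{lost})-q(\text{lost})\le\phi-g$ for a suitable cut. If the segment is double, then so are its bushes, and the same bound holds for $\frac32$ times the net cost. We may thus replace the segment by one edge of its type. Its charge is the smaller of $\phi-g+\frac32\ell$ and the total charge of the segment's parent edges. This saves at least $(g-\frac32\ell)^+$, and completes the construction of $Q'$.

For~(b), take the forest formed by the regions with their bushes, the large bushes, and the optimal kept parts. Its charge plus the prize it misses is at most $D$ plus $\frac32\ell$ per segment. Therefore
\[\Phi_Q(\beta)\le D+\big(\tfrac32\ell+\beta\big)\Big(\frac{4D}\rho+\frac{2n(Q)}k\Big)+\beta\Big(\frac D\rho+\frac D\ell+\frac{n(Q)}k\Big)\le(1+12\eta)D+\frac{Bn(Q)}k.\]

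For~(c), take any forest of $Q'$, expand its edges into paths of $Q_0$, and add each region whose top it contains. This creates no new component. It adds at most $D$ to the charge and at most $S$ to the missed prize.
\end{proof}

\subsection{Combining the stages}\label{sec:combine}
Let $1/\eta\ge12$ be an integer with $128\eta\le\eps$, and put
\[\Delta=\eta^{-3/\eta},\qquad k=\Delta^2/\eta,\qquad b_j=\Delta^{j+1}\Lambda/|X|.\]
Let $J\ge0$ be the least integer with $b_{J+1}>\eta\Lambda/(K+1)$; then $J=O(\log|X|)$. The subroutine works as follows.
\begin{enumerate}
\item For $j=0,\dots,J-1$, choose $B_j$ uniformly from $\{b_j\eta^{-3i}:1\le i\le1/\eta\}$ and run a stage with fee $B_j$.
\item In the last instance, try all sets of at most $(K+1)k$ terminals, connect each optimally to the root, and keep the most profitable tree.
\item Convert this tree back with Lemma~\ref{lem:lift}.
\end{enumerate}

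\begin{proof}[Proof of Proposition~\ref{prop:pc}]
Fix an admissible template whose value is within $\eps\Lambda/2$ of the supremum. Lemma~\ref{lem:shrink} produces from it templates $Q^0,\dots,Q^J$. Write $S_j,D_j,\beta_j,\Phi_j$ for the quantities of stage $j$, and put $D_{-1}=\Lambda$. We have $\sum_{j\ge0}D_j\le\Lambda$ and $n(Q^j)\le D_{j-1}/b_{j-1}$. Consequently,
\[B_jn(Q^j)/k\le\eta D_{j-1}\qquad\text{and}\qquad n(Q^J)\le(K+1)k.\]
By the second inequality, the profit of the output is at least $\val(Q^J)=\val(Q^0)-\sum_j(S_j-D_j)$.

The $1/\eta$ possible intervals $[\beta_j,B_j]$ are disjoint and lie in $[b_j,b_{j+1}]$. Given the earlier stages, the expectation of $\Phi_j(B_j)-\Phi_j(\beta_j)$ is thus at most $\eta\Phi_j(b_{j+1})$. Lemmas~\ref{lem:shares} and~\ref{lem:shrink}(b) yield
\[\E[S_j-D_j]\le\E\big[\eta\Phi_j(b_{j+1})+KB_j+12\eta D_j+4\eta D_{j-1}\big].\]
By Lemma~\ref{lem:shrink}(c), $\Phi_j(b_{j+1})\le D_j+S_j+\Phi_{j+1}(b_{j+1})$. The last term is at most $\Phi_{j+1}(\beta_{j+1})\le2D_{j+1}+\eta D_j$ if $j+1<J$, and at most $\Lambda$ otherwise. Moreover, $\sum_jKB_j\le2\eta\Lambda$. Summing over $j$, the total $\mathcal E=\sum_j\E[S_j-D_j]$ satisfies $\mathcal E\le\eta\mathcal E+28\eta\Lambda$, so $\mathcal E\le32\eta\Lambda$.

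The variable $\Lambda+\sum_j(S_j-D_j)$ is non-negative. By Markov's inequality, $\sum_j(S_j-D_j)\le64\eta\Lambda$ holds with probability bounded away from zero. Taking the best of $O(N)$ runs completes the proof.
\end{proof}

\section{Approximation algorithm}\label{sec:alg}
We first solve the problem up to an error proportional to a given horizon (Sections~\ref{sec:cells}--\ref{sec:order}) and then remove that error (Section~\ref{sec:horizon}). Put
\[R=\frac8{3\ln3}+R_0,\qquad R_0=\frac18+\frac{3\cdot3^{1/6}+2\cdot3^{-1/6}+3^{-2/3}-6}{4\ln3}.\]
Numerically, $R_0<0.06787$ and $R<2.4952$.

\begin{proposition}\label{prop:bounded}
Fix $\eps>0$. Suppose we are given $H$, and some unknown search $\sigma^\circ$ of length at most $H$ reaches all vertices of positive weight. In randomized polynomial time, with exponentially small failure probability, one can compute a search of cost at most $R\,c(\sigma^\circ)+\eps Hp(V)$.
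\end{proposition}

Scale so that $H=p(V)=1$. It suffices to obtain an additive error $O(\eps)$, with an absolute constant. Let $m=\lceil1/\eps^2\rceil$.

Delete the edges longer than $1$ and keep the component of $r$. Subdivide the other edges into constantly many parts of length at most $2^{-18m^3-2}/m^2$. A search of the subdivided graph gives one of $G$ that is no slower: list the edges through which original vertices are first reached.

\subsection{Cells}\label{sec:cells}
Let $T_j$ be the tree that $\sigma^\circ$ completes by time $j/m$. The vertices and edges in $T_j$ but not in $T_{j-1}$ form \emph{slice} $j$ and have \emph{level} $\tau_j=\eps+j/m$. The level of a vertex $v$ is at most $\lambda(v,\sigma^\circ)+2\eps$, and each slice has length at most $1/m+1/m^2$.

Take $\rho\in\{2^{-i}/m^2:1\le i\le18m^3\}$ and $\rho'\in[\rho,2\rho]$. Let $N_j$ be a maximal set of vertices of $T_j$ with pairwise distances above $\rho/4$. Its size is at most $1+8/\rho$, a constant. For $j=1,\dots,m$, the \emph{cell} $V_j$ consists of the vertices other than $r$ that are within distance $\rho'$ of $N_j$ and belong to no earlier cell. Put $Z_0=\{r\}$, $Z_j=N_j\cap V_j$, and $Z_{<j}=Z_0\cup\dots\cup Z_{j-1}$.

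\begin{lemma}\label{lem:cells}
For some $\rho$ and $\rho'$, there are forests $G_j$, rooted at $Z_{<j}$ and spanning the vertices of $T_m$ in $V_j$, with the following properties. An edge of $G_j$ has the level of its lower endpoint and stands for an edge or a shortest path of $G$.
\begin{enumerate}
\item[(a)] The levels in $G_j$ are at least $\tau_j$ and do not decrease away from the roots. The \emph{backbone} of $G_j$, the union of the paths from $Z_j$ to the roots, has level $\tau_j$.
\item[(b)] The edges of the forests that are not edges of $T_m$ have total length at most $1/m$. In particular, the edges of level at most $t$ have total length at most $t$.
\item[(c)] Every vertex of $V_j$ is within distance $4/m$ of $Z_{<j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every non-root vertex of $T_j$ lies in one of the first $j$ cells. Hence the vertices of $T_m$ in $V_j$ have level at least $\tau_j$, and $Z_j$ lies in slice $j$. A vertex of $V_j$ is within $2\rho$ of a vertex of $N_j$, which is $r$, lies in $Z_j$, or lies in an earlier cell. By induction, it is within $2j\rho$ of $Z_{<j+1}$.

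A vertex $v\in V_j$ of $T_m$ keeps its parent edge if the parent lies in $V_j\cup\{r\}$. Otherwise we call this edge \emph{cut} and replace it. If $v$ is in slice $j$, its parent lies in an earlier cell, and we join $v$ to $Z_{<j}$. If $v$ is in a later slice, we join it to $Z_{<j+1}$. The new edge has length at most $3m\rho$ in both cases, and (a) holds.

Choose $\rho$ and then $\rho'$ uniformly at random. An edge $e$ is cut only if, for some $j$, the radius $\rho'$ separates the distances of its endpoints from $N_j$. Given $\rho$ and $j$, this has probability at most $\lambda_e/\rho$. It also requires an endpoint to be at a distance in $[\rho/2,2\rho]$ from $T_j$, which holds for at most six values of $\rho$. The expected length of the new edges is therefore at most $3m\cdot6m/(18m^3)=1/m$, which gives~(b).

The backbone consequently has length at most $3/m$, and (c) follows from $2m\rho\le1/m$.
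\end{proof}

\subsection{Batches for one cell}\label{sec:batch}
Fix a cell $V_j$ and let $s=s_j$ be the length of its backbone. We cover the cell by successive trees called \emph{batches}. Let $M\subseteq V_j$ be the part covered by its earlier batches, and let $W=p(V_j\setminus M)$. Given a small constant $\delta>0$, the batch with \emph{multiplier} $\theta$ is computed as follows.
\begin{enumerate}
\item Contract $Z_{<j}\cup M$ to a root, and give each $v\in V_j\setminus M$ the prize $\theta p_v$.
\item If this is the first batch, add $\theta+5$ to the prize of each vertex of $Z_j$.
\item Apply Proposition~\ref{prop:pc} to the shortest-path metric, with $\Lambda=3$, $K=|Z_j|$, and accuracy $\delta/3$. Expand the result into edges of the graph.
\end{enumerate}
The multipliers are the numbers $\delta(1+\delta)^l$, $l\ge0$, up to the first one that exceeds $4$ divided by the smallest positive weight. There will be polynomially many calls to Proposition~\ref{prop:pc}, so we assume from now on that all of them succeed.

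For a rooted subforest $F$ of $G_j$ that contains the backbone, let $\nu(F)$ be its length outside the backbone and $W(F)$ the weight of $V_j$ that it misses. For $Y\ge0$, let $\psi(Y)$ be the least value of $\E[\nu(F)]$ over random such forests with $\E[W(F)]\le Y$. The function $\psi=\psi_j$ is convex, non-increasing, and piecewise linear, and it vanishes from $p(V_j)$ onwards. Define
\[L(W,Y)=s+\tfrac32\psi(Y)-\tfrac12\psi(W)\le3.\]

\begin{lemma}\label{lem:batch}
The first batch contains $Z_j$. If a batch with multiplier $\theta$ has length $C$ and leaves weight $W'$ uncovered, then
\begin{equation}\label{eq:batch}
C+\theta(W'-Y)\le L(W,Y)+\delta\qquad\text{for all }Y\in[0,W].
\end{equation}
\end{lemma}
\begin{proof}
Given $F$, let $F'$ be its smallest rooted subforest containing the backbone and the vertices of $M$ in $F$. Make the edges of $F'$ single and the other edges of $F$ double. In the first batch, $F'$ is the backbone, and we obtain a template of branching at most $|Z_j|$. A tree that misses a vertex of $Z_j$ falls short of this template's value by at least $2$, so the first batch contains $Z_j$.

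In later batches, all leaves of $F'$ lie in $M$. Partition $F'$ into paths that run upwards from its leaves, and hang each path from the contracted root by its lower end. Attach each double subtree and each prize to one copy of its vertex. This template has branching zero.

In both cases the charge is $s+\frac32\nu(F)-\frac12\nu(F')$. Let $o$ be the weight of $M$ outside $F$. Proposition~\ref{prop:pc} gives
\[C+\theta W'\le s+\tfrac32\nu(F)-\tfrac12\nu(F')+\theta(W(F)-o)+\delta.\]
Let $-\mu$ be the right derivative of $\psi$ at $W$. Since $W(F')\le W+o$, we have $\nu(F')\ge\psi(W)-\mu o$. If $\theta\ge\mu/2$, the terms in $o$ can be dropped, and averaging over $F$ gives~\eqref{eq:batch}. If $\theta<\mu/2$, take $F$ to be the backbone. Then
\[C+\theta(W'-Y)\le s+\theta(W-Y)+\delta\le s+\tfrac12(\psi(Y)-\psi(W))+\delta\le L(W,Y)+\delta.\qedhere\]
\end{proof}

Inequality~\eqref{eq:batch} does not let us reach a prescribed weight $Y$ exactly. The next lemma shows that we may pretend it does. A \emph{plan} with $t$ steps is a sequence $p(V_j)=W_0\ge W_1\ge\dots\ge W_t\ge0$, where step $i$ is either a \emph{move} with length $C_i=L(W_{i-1},W_i)$ or, for $i>1$, a \emph{skip} with $C_i=0$ and $W_i=W_{i-1}$. Given $a_i\in[0,2]$ and $b_i\ge0$, the cost of a plan, or of a sequence of actual batches and skips, is
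\begin{equation}\label{eq:cellcost}
\sum_{i=1}^t\Big[C_i\Big(a_i+\frac{W_{i-1}+W_i}2\Big)+b_iW_i\Big].
\end{equation}

\begin{lemma}\label{lem:plan}
Some sequence of batches and skips, starting with a batch, costs at most $15\delta t$ more than an optimal plan.
\end{lemma}
\begin{proof}
If $p(V_j)=0$, this is immediate from~\eqref{eq:batch}. Otherwise, let $A_i(Y)$ be $b_iY$ plus the optimal cost of the steps after $i$, starting from weight $Y$. We break ties so that every move after the first strictly decreases the weight.

\emph{Claim.} Suppose that it is optimal at step $i$ to move from $W$ to $Y$. Put $L=L(W,Y)$ and $x=a_i+(W+Y)/2>0$. Then $\psi$ has a subgradient $-\mu\le0$ at $Y$ such that
\begin{equation}\label{eq:claim}
A_i(Y+u)\le A_i(Y)+\big(\tfrac32\mu x-\tfrac12L\big)u+\tfrac14\mu u^2\qquad\text{for all }u\ge-Y.
\end{equation}

We use backward induction on $i$. We first show, for every subgradient $-\mu$ at $Y$, that
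\begin{equation}\label{eq:quad}
A_i(Y+u)\le A_i(Y)+\xi(\mu)u+\tfrac14\mu u^2,
\end{equation}
where $\xi$ is affine and non-negative. If the optimal continuation makes no further move, take $\xi=b_i+\dots+b_t$. Otherwise, let its next move go to $Y'<Y$ at step $i'$, with corresponding values $L',x',\mu'$. Take $\xi(\mu)=b_i+\dots+b_{i'-1}+\frac12L'+\frac12\mu x'$.

If $Y+u\ge Y'$, make the same move from $Y+u$. It costs at most $(L'+\frac12\mu u)(x'+\frac12u)$, which gives~\eqref{eq:quad}.

If $Y+u=Y'-h$ with $h>0$, skip step $i'$. By the claim for $i'$, it suffices to show that
\[\big(L'+\tfrac12\mu u\big)\big(x'+\tfrac12u\big)+\big(\tfrac32\mu'x'-\tfrac12L'\big)h-\tfrac14\mu'h^2\ge0.\]
Put $\omega=Y-Y'$ and $z=x'+\frac12u$. Then $u=-(\omega+h)$, $z\ge h/2$, $L'\ge\mu\omega$, and $\mu'\ge\mu$. The left-hand side equals
\[L'\big(z-\tfrac12h\big)-\tfrac12\mu(\omega+h)z+\mu'h\big(\tfrac32z+\tfrac34\omega+\tfrac12h\big)\ge\mu\big(\tfrac12\omega z+hz+\tfrac14\omega h+\tfrac12h^2\big)\ge0.\]
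This proves~\eqref{eq:quad}.

Now compare the move to $Y$ with moves to $Y+u$ for small $u$. By optimality and~\eqref{eq:quad}, the expression $\xi(\mu)+\frac12L-\frac32\mu x$ is non-negative when $-\mu$ is the right derivative of $\psi$ at $Y$. (If $Y=W$, then $i=1$ and this derivative is zero, so the statement is trivial.) It is non-positive at the left derivative. (If $Y=0$, then $\xi$ is constant and all large $\mu$ are admissible, so it is negative for those.) Hence it vanishes at some subgradient, which proves the claim.

We now choose the batches one at a time, skipping whenever this is optimal for a plan. Suppose the optimal move is to $Y$. Let $\theta$ be the smallest multiplier whose batch has $W'\le Y$. It exists, since the largest multiplier forces $W'=0$ by~\eqref{eq:batch}.

If $\theta>\delta$, the preceding multiplier gives $W'>Y$. By~\eqref{eq:batch}, both batches satisfy $C\le L-\theta u+5\delta$, where $u=W'-Y$. If $\theta=\delta$, we have one batch, with $u\le0$, and it satisfies this inequality after we reset $\theta$ to zero. By~\eqref{eq:claim}, the cost of such a batch followed by an optimal plan exceeds the optimal cost by at most
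\[15\delta+\big(\tfrac32\mu-\theta\big)xu+\big(\tfrac14\mu-\tfrac12\theta\big)u^2.\]
If $\theta\le\mu/2$, take the batch with $u\le0$. Since $|u|\le Y\le x$, the last two terms have a non-positive sum. If $\theta>\mu/2$, the quadratic term is non-positive, and we choose the batch that makes the linear term non-positive. So each step loses at most $15\delta$.
\end{proof}

\subsection{Ordering the batches}\label{sec:order}
The search has $\kappa$ phases, where $\kappa\le2+\log_3(1+1/\eps)$. Each cell $j$ has a first phase $i(j)$, non-decreasing in $j$, in which it is called \emph{new}. A final run of the new cells of each phase, possibly empty, is declared \emph{late}, and the other new cells are \emph{early}. The algorithm tries all possibilities for the following choices.
\begin{enumerate}
\item Choose the sets $N_j$, the radius $\rho'$, the first phases, and the late cells.
\item For each cell and each phase from its first onwards, choose a multiplier and compute the batch. After the first phase, a skip is also allowed.
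\item Use the splitting rule to cut each batch into a list of \emph{pieces} of length at most $3\eps$. Apart from the piece at the contracted root, discard the pieces without a vertex of $V_j$, and join each other piece to $Z_{<j}$ by a shortest path.
\item In each phase, choose heads or tails for each cell, and reverse its list on tails. Then make two passes through the cells that have started.
\begin{enumerate}
\item \emph{Outward pass}, by increasing $j$. Search the batch if the cell shows heads or is late in this phase. Otherwise, if the cell is new, search only a shortest forest connecting $Z_j$ to $Z_{<j}$.
\item \emph{Return pass}, by decreasing $j$. Search the remaining batches.
\end{enumerate}
\item Finish with a $2$-approximate Steiner tree for the root and the vertices of positive weight.
\end{enumerate}
It returns the cheapest valid search found. There are constantly many choices, each with polynomially many relevant options, so the running time is polynomial.

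Consider the cells of Lemma~\ref{lem:cells}. The search is valid because $Z_{<j}$ has been reached before any piece of cell $j$. The bypass forest in Step~4(a) has length at most $s_j$. The paths in Step~3 increase a batch of length $C$ by at most $(C/\eps)(4/m)\le4\eps C$.

Let $C_{ji}$ be the length of the batch of cell $j$ in phase $i$, or zero if there is none. Let $W_{ji}$ be the weight of $V_j$ that its batches leave uncovered after phase $i$, and let $W_i=\sum_jW_{ji}$. Define
\begin{gather*}
\ell_i=\sum_jC_{ji}+\frac12\sum_{\substack{j\text{ early}\\ i(j)=i}}s_j,\qquad
g_j=\frac14\sum_{\substack{j'\le j\text{ early}\\ i(j')=i(j)}}s_{j'}+\frac12\sum_{\substack{j'<j\text{ late}\\ i(j')=i(j)}}C_{j',i(j)},\\
\Theta=\sum_{i=1}^\kappa\ell_i\frac{W_{i-1}+W_i}2+\sum_jp(V_j)g_j+2W_\kappa.
\end{gather*}

\begin{lemma}\label{lem:order}
If heads and tails are decided by independent fair coins, the expected search cost is at most $(1+4\eps)\Theta+O(\eps)$.
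\end{lemma}
\begin{proof}
Ignore the factor $1+4\eps$. Phase $i$ then has expected length at most $\ell_i$. Consider a vertex $v\in V_j$ first covered in phase $i$. Its own piece has length $O(\eps)$, and each other piece of its batch precedes it with probability $\frac12$.

Let $j'\ne j$, and suppose that not both cells are late in this phase. If $j'<j$, the batch of $j'$ precedes $v$ exactly when $j'$ shows heads. If $j'>j$, it does so exactly when $j$ shows tails. Both events have probability $\frac12$. If both cells are late, the smaller index comes first.

The bypass of an early cell $j'$ is searched before $v$ with probability at most $\frac12$ if $j'\le j$, and with probability $\frac14$ if $j'>j$. Hence $v$ is reached in expected time at most $\sum_{l<i}\ell_l+\ell_i/2+g_j+O(\eps)$. An uncovered vertex is reached in expected time at most $\sum_l\ell_l+2$. Summing with the weights gives the result.
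\end{proof}

\begin{lemma}\label{lem:ideal}
For some choice of first phases and late cells, there are plans for the cells whose lengths and weights give $\Theta\le R\,c(\sigma^\circ)+O(\eps)$.
\end{lemma}
\begin{proof}
Draw $U$ uniformly from $[0,1)$ and put $t_i=3^{i+U}$. Keep the intervals $(t_{i-1},t_i]$ that meet $[\eps,1+\eps]$ as phases, renumbered from $1$. Let $i(j)$ be the phase containing $\tau_j$, and declare $j$ late if $\tau_j>3^{-1/6}t_{i(j)}$.

In each phase $i\ge i(j)$, the plan of cell $j$ moves to the weight $W_{ji}$ of its vertices of level above $t_i$. Let $\nu_{ji}$ be the length of the non-backbone edges of $G_j$ of level at most $t_i$. Then $\psi_j(W_{ji})\le\nu_{ji}$, and $W_\kappa=0$. Telescoping the definition of $L$ gives
\[\sum_{l\le i}C_{jl}+\frac{s_j}2=\sum_{l=i(j)}^i\big(s_j+\psi_j(W_{jl})\big)+\frac12\big(s_j+\psi_j(W_{ji})\big).\]
Sum over the cells and use Lemma~\ref{lem:cells}(b) together with $\sum_{l\le i}t_l+t_i/2\le2t_i$. We obtain
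\[\sum_{l\le i}\ell_l\le2t_i-\frac12\sum_{j\text{ late},\ i(j)\le i}s_j.\]

A vertex of $V_j$ whose level lies in phase $i$ contributes to $\Theta$ its weight times $\sum_{l<i}\ell_l+\ell_i/2+g_j$. Since $i\ge i(j)$ and $C_{j',i(j')}\le s_{j'}+\frac32\nu_{j',i(j')}$, this factor is at most $\frac43t_i+g'_j$, where
\[g'_j=\frac14\sum_{\substack{j'\le j\\ i(j')=i(j)}}s_{j'}-\frac12\sum_{\substack{j'\text{ late}\\ i(j')<i(j)}}s_{j'}+\frac34\sum_{\substack{j'<j\text{ late}\\ i(j')=i(j)}}\nu_{j',i(j)}.\]
The expectation of $\frac43t_i$ is $8/(3\ln3)$ times the level of the vertex.

To bound $\E[g'_j]$, consider a forest edge of level $3^{-z}\tau_j$. A backbone edge counts only if $z\ge0$, and its expected coefficient is then $\frac14(1-z)^+-\frac12\min\{z,\frac16\}$. Any other edge counts only if its level and $\tau_j$ lie in a common interval $(3^{-1/6}t_i,t_i]$. Its expected coefficient is therefore at most $\frac34(\frac16-|z|)^+$. Both coefficients are at most
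\[w(z)=\begin{cases}\frac18+\frac34z&\text{if }-\frac16\le z<0,\\ \frac14-\frac34z&\text{if }0\le z\le\frac16,\\ \frac16-\frac14z&\text{if }\frac16<z\le\frac23,\\ 0&\text{otherwise.}\end{cases}\]
The levels are $1/m$ apart, and each carries length at most $1/m$, up to a total excess of $2/m$. As $w$ has bounded variation,
\[\E[g'_j]\le\tau_j\ln3\int w(z)3^{-z}\,dz+O(1/m)=R_0\tau_j+O(1/m),\]
where the integral is evaluated by parts on the three intervals.

Finally, $\tau_j$ is at most the level of any vertex $v$ of $T_m$ in $V_j$, and this level is at most $\lambda(v,\sigma^\circ)+2\eps$. So $\E[\Theta]\le R\,c(\sigma^\circ)+O(\eps)$, and some value of $U$ does as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Start from the plans of Lemma~\ref{lem:ideal}. If the data of all other cells are fixed, then $\Theta$, as a function of the data of one cell, is a constant plus an expression of the form~\eqref{eq:cellcost}, with $0\le a_i\le\frac32$ and $b_i\ge0$. Lemma~\ref{lem:plan} thus lets us replace the plans by actual batches, one cell at a time. The total increase is at most $15\delta m\kappa$, which is at most $\eps$ for a suitable constant $\delta$. The algorithm tries these batches and all coin outcomes, so Lemma~\ref{lem:order} gives the result.
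\end{proof}

\subsection{Removing the horizon}\label{sec:horizon}
\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\sigma^\star$ be optimal, and compute a search $\sigma^{\mathrm g}$ with $c(\sigma^{\mathrm g})\le8c(\sigma^\star)$ \citep[Corollary~2]{HLM19}. Fix a small $\zeta>0$ and a large integer $N$. For $u\in\{0,\dots,N-1\}$, put $H_i=2^{Ni+u}$, and let $U_i$ contain the vertices of positive weight with $H_{i-1}<\lambda(v,\sigma^{\mathrm g})\le H_i$.

To \emph{truncate} a search for $U_i$, follow it until time $H_i/\zeta$ and then follow $\sigma^{\mathrm g}$ until time $H_i$. The result has length at most $(1+1/\zeta)H_i$, reaches all of $U_i$, and delays none of these vertices by more than a factor $1+\zeta$.

For each non-empty $U_i$, apply Proposition~\ref{prop:bounded} to the weights restricted to $U_i$, with $H=(1+1/\zeta)H_i$ and $\eps=\zeta2^{-N}$. The truncation of $\sigma^\star$ serves as $\sigma^\circ$, and the additive error is at most $2H_{i-1}p(U_i)$. Truncate the outputs and concatenate them by increasing $i$. The searches before the one for $U_i$ have total length at most $4H_{i-1}/\zeta$. Hence the cost is at most
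\[(1+\zeta)^2R\,c(\sigma^\star)+(4+4/\zeta)\sum_iH_{i-1}p(U_i).\]
As $u$ varies, the values $H_{i-1}$ belonging to a vertex $v$ are distinct powers of two below $\lambda(v,\sigma^{\mathrm g})$. For some $u$, the last sum is therefore at most $2c(\sigma^{\mathrm g})/N\le16c(\sigma^\star)/N$. We try all $u$. Since $R<2.4952$, suitable constants $\zeta$ and $N$ give the factor $2.496$. Repetition inside Proposition~\ref{prop:pc} makes the total failure probability at most $2^{-|V|}$.
\end{proof}

\section{Discussion}\label{sec:conclusion}\label{sec:disc}
We have lowered the approximation factor for expanding search on general graphs from $2\mathrm e+\eps$ to below $5/2$. The algorithm is randomized, and the degree of its running time is a very large constant, so it does not compete with the greedy algorithm of \citet{HLM19} in practice.

We do not know whether a factor of $2$ is attainable, and a better ordering alone would not get our analysis there. The ordering overhead $R_0$ is less than $0.07$, while the term $8/(3\ln3)\approx2.427$ comes from paying $3/2$ for new edges, paying again for old edges in every later phase, and searching in batches. Reducing the repeated payments seems to require choosing each batch with the later vertices in mind. It also remains open whether the sampling in Section~\ref{sec:stage} can be derandomized in polynomial time.

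\end{document}
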